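\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Hm}{\mathcal H}
\newcommand{\TG}{\mathscr T_\Gamma}
\newcommand{\opp}{\operatorname{i}}
\newcommand{\diam}{\operatorname{diam}}

\title[Ahlfors regularity from cocompactness on triples]{Ahlfors regularity of Patterson--Sullivan measures from cocompactness on triples}
\author{Claude}
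\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dey, Kim and Oh that the Patterson--Sullivan measure of an Anosov group for a symmetric linear form is Ahlfors regular and is a multiple of a Hausdorff measure. Once a limit point is sent to infinity, the ratio of the mass of a ball to its radius becomes an invariant function of three limit points, and it is bounded because the group is cocompact on triples. The argument uses no shadows and no estimates in the symmetric space.
\end{abstract}

\maketitle

\section{Introduction}

Consider a discrete subgroup $\Ga$ of a connected semisimple real algebraic group $G$. Its limit set carries the conformal measures introduced by Patterson \cite{Pat} and Sullivan \cite{Sul} in real hyperbolic geometry and by Quint \cite{Qui} in higher rank. When $\Ga$ is a convex cocompact Kleinian group, Sullivan identified this measure with an Ahlfors regular Hausdorff measure. Dey, Kim and Oh \cite{DKO} extended his theorem to all Anosov subgroups. The purpose of this paper is to derive their theorem from a compactness argument on the limit set.

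Write $G=K(\exp\fa^+)K$ for a Cartan decomposition, $\mu:G\to\fa^+$ for the Cartan projection, $\Pi$ for the set of simple roots and $\opp$ for the opposition involution of $\fa$. A non-empty set $\theta\subset\Pi$ determines a flag variety $\F_\theta=G/P_\theta$ and a space of linear forms $\fa_\theta^*\subset\fa^*$. A finitely generated subgroup $\Ga$ with word length $|\cdot|$ is \emph{$\theta$-Anosov} if, for some $C>1$,
$$\alpha(\mu(\ga))\ge C^{-1}|\ga|-C\qquad(\alpha\in\theta,\ \ga\in\Ga).$$
It is \emph{non-elementary} if its limit set $\La_\theta\subset\F_\theta$ contains three distinct points. Given $\psi\in\fa_\theta^*$, a \emph{$(\Ga,\psi)$-Patterson--Sullivan measure} is a Borel probability measure $\nu$ on $\La_\theta$ with
\begin{equation}\label{eq:PS}
\frac{d\ga_*\nu}{d\nu}(\xi)=e^{\psi(\beta^\theta_\xi(e,\ga))}\qquad(\ga\in\Ga),
\end{equation}
where $\beta^\theta$ is the Busemann map. Let $\TG\subset\fa_\theta^*$ be the set of forms tangent to the $\theta$-growth indicator of $\Ga$. Each $\psi\in\TG$ has exactly one Patterson--Sullivan measure $\nu_\psi$ (\cite[Theorem A]{Sam}, \cite{KOW}).

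\subsection*{Ahlfors regularity and Hausdorff measures}
The vector-valued Gromov product $\Gr$, recalled in section \ref{sec:anosov}, defines
$$d_\psi(\xi,\eta)=e^{-\psi(\Gr(\xi,\eta))}\quad(\xi\ne\eta\text{ in }\La_\theta),\qquad d_\psi(\xi,\xi)=0.$$
This function need not be a metric, but balls $B_\psi(\xi,r)=\{\eta:d_\psi(\xi,\eta)<r\}$ and diameters make sense for it. So does the one-dimensional Hausdorff measure
\begin{equation}\label{eq:H}
\Hm_\psi(E)=\lim_{\e\to0}\ \inf\Big\{\sum_{i}\diam U_i:\ E\subset\bigcup_{i}U_i,\ \diam U_i\le\e\Big\},
\end{equation}
where the covers are countable. The form $\psi$ is \emph{symmetric} if $\psi\circ\opp=\psi$.

\begin{theorem}[{\cite[Theorem 1.1]{DKO}}]\label{thm:main}
Suppose that $\Ga<G$ is non-elementary and $\theta$-Anosov, and that $\psi\in\TG$ is symmetric. Then $\nu_\psi$ is Ahlfors $1$-regular: there is $C\ge1$ such that
$$C^{-1}r\le\nu_\psi(B_\psi(\xi,r))\le Cr\qquad(\xi\in\La_\theta,\ 0\le r<\diam\La_\theta).$$
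Moreover $0<\Hm_\psi(\La_\theta)<\infty$ and $\nu_\psi=\Hm_\psi/\Hm_\psi(\La_\theta)$.
\end{theorem}

The tangency of $\psi$ will serve only to guarantee that a Patterson--Sullivan measure exists. Its uniqueness is a consequence of the proof.

\subsection*{Conformal measures of uniform convergence groups}
We deduce Theorem \ref{thm:main} from a statement in which $G$ does not appear. Let $\La$ be a non-empty compact metrizable space without isolated points, and let $\La^{(3)}$ be the space of ordered triples of distinct points of $\La$. Let a group $\Ga$ act on $\La$ by homeomorphisms, subject to the following conditions.
\begin{itemize}
\item[(A1)] \emph{Convergence.} Every sequence of distinct elements of $\Ga$ has a subsequence which, for some $u,v\in\La$, converges to the constant $u$ uniformly on compact subsets of $\La-\{v\}$.
\item[(A2)] \emph{Cocompactness.} There is a compact set $T\subset\La^{(3)}$ with $\Ga T=\La^{(3)}$.
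\item[(A3)] \emph{Minimality.} Every orbit is dense in $\La$.
\end{itemize}

\begin{definition}\label{def:kernel}
A \emph{conformal kernel} is a symmetric function $d:\La\times\La\to[0,\infty)$ that is zero on the diagonal, positive and continuous off the diagonal, and satisfies
\begin{equation}\label{eq:d}
d(\ga x,\ga y)^2=\ga'(x)\,\ga'(y)\,d(x,y)^2\qquad(\ga\in\Ga,\ x,y\in\La)
\end{equation}
for some continuous functions $\ga':\La\to(0,\infty)$. A \emph{conformal measure} for $d$ is a non-zero finite Borel measure $\nu$ on $\La$ such that
\begin{equation}\label{eq:nu}
\nu(\ga E)=\int_E\ga'\,d\nu\qquad(\ga\in\Ga,\ E\subset\La\text{ Borel}).
\end{equation}
\end{definition}

We assume no form of the triangle inequality, no continuity along the diagonal, and no growth condition on the functions $\ga'$.

\begin{theorem}\label{thm:abstract}
Assume {\rm(A1)--(A3)}, and let $\nu$ be a conformal measure for a conformal kernel $d$. Then $\nu$ is Ahlfors $1$-regular with respect to $d$, and the one-dimensional Hausdorff measure of $d$ equals $c\nu$ for some $0<c<\infty$.
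\end{theorem}

\subsection*{Earlier work}
Sullivan's theorem was extended to rank one groups by Corlette \cite{Cor}, and a coarse version for Gromov hyperbolic spaces is due to Coornaert \cite{Coo}. Dey and Kapovich \cite{DK} proved the statement on Hausdorff measures for those symmetric forms that define Finsler metrics on $G/K$.

The proof of Theorem \ref{thm:main} in \cite[sections 4--9]{DKO} starts with a coarse triangle inequality for $\psi\circ\mu$, obtained from diamonds and the Morse lemma of \cite{KLP18}. It compares $d_\psi$-balls with shadows in $G/K$ and in $\Ga$, and then applies the shadow lemma, a quasi-triangle inequality for $d_\psi$, and the uniqueness of $\nu_\psi$. Kim and Oh \cite{KO} recently recovered the theorem from a global shadow lemma for relatively Morse groups. None of these steps is an input here. The only fact about Anosov groups in our proof is the qualitative description of the limit set in Theorem \ref{thm:boundary}, which is already needed to define $d_\psi$.

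Our tools have the following sources. Blayac, Canary, Zhu and Zimmer \cite{BCZZ} developed Patterson--Sullivan theory from a convergence action, cocycles and a Gromov product, and Definition \ref{def:kernel} is modelled on their continuous GPS systems. Enlarging a small ball by a group element that separates a triple is the ``conformal elevator''; see \cite[Lemma 5.1]{BK} and \cite[Lemma 3.1]{Kin}. The inversions \eqref{eq:inv} and their equivariance are known for metric spaces \cite{Min,BS}, and inversion is known to preserve Ahlfors regularity \cite{LS}. Section \ref{sec:haus} adapts classical arguments \cite{Sul,Coo,Nic}. What we believe to be new is the use of inversions to \emph{prove} regularity, for a kernel about which no metric property is known in advance.

\subsection*{On the proof of Theorem \ref{thm:abstract}}
For $a\in\La$, equip $\La_a=\La-\{a\}$ with
\begin{equation}\label{eq:inv}
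d_a(x,y)=\frac{d(x,y)}{d(a,x)\,d(a,y)},\qquad \nu_a(E)=\int_E\frac{d\nu(z)}{d(a,z)^2}.
\end{equation}
This is the analogue of passing from the ball model to the upper half-space model. Each $\ga\in\Ga$ maps $\La_a$ onto $\La_{\ga a}$ and multiplies distances and masses by one and the same constant. Therefore
$$(a,x,y)\ \longmapsto\ \frac{\nu_a\{z:\ d_a(x,z)<d_a(x,y)\}}{d_a(x,y)}$$
is a $\Ga$-invariant function on $\La^{(3)}$, and it suffices to bound it on the compact set $T$. The same reasoning bounds the diameter of a ball by a multiple of its radius, which replaces the triangle inequality. Taking $a$ far from $x$ transfers these bounds to $d$ and $\nu$.

\subsection*{Organization}
\begin{itemize}
\item Section \ref{sec:anosov} reduces Theorem \ref{thm:main} to Theorem \ref{thm:abstract}.
\item Section \ref{sec:inv} treats inversions and shows that $d$ is continuous.
\item Sections \ref{sec:ahl} and \ref{sec:haus} prove the two assertions of Theorem \ref{thm:abstract}.
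\item Section \ref{sec:nonsym}, which is not needed for Theorem \ref{thm:main}, applies the same principle to non-symmetric forms.
\end{itemize}

\section{Anosov subgroups and Gromov products}\label{sec:anosov}

Let $P=MAN$ be the minimal parabolic subgroup determined by $\fa^+$. Let $w_0\in K$ represent the longest element of the Weyl group, so that $\opp=-\operatorname{Ad}_{w_0}$ on $\fa$. Put $\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha$, and let $p_\theta:\fa\to\fa_\theta$ be the orthogonal projection for the Killing form. The space $\fa_\theta^*$ consists of the $\psi\in\fa^*$ with $\psi\circ p_\theta=\psi$.

\subsection*{Busemann maps}
For $g\in G$ and $\xi=kP$ with $k\in K$, define $\sigma(g,\xi)\in\fa$ by $gk\in K\exp(\sigma(g,\xi))N$, and set $\beta_\xi(g,h)=\sigma(g^{-1},\xi)-\sigma(h^{-1},\xi)$. The vector $p_\theta(\beta_\xi(g,h))$ depends on $\xi$ only through its image in $\F_\theta$ \cite[Lemma 6.1]{Qui}, and this defines $\beta^\theta$ on $\F_\theta\times G\times G$. The map $\beta^\theta$ is continuous, depends on $g,h$ only through $gK,hK$, and satisfies
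\begin{equation}\label{eq:bus}
\beta^\theta_{g_0\xi}(g_0g,g_0h)=\beta^\theta_\xi(g,h)=\beta^\theta_\xi(e,h)-\beta^\theta_\xi(e,g)\qquad(g_0\in G).
\end{equation}

\subsection*{Limit sets}
Let $\Ga$ be $\theta$-Anosov, and write $\ga\in k_\ga\exp(\mu(\ga))K$ with $k_\ga\in K$. The limit set $\La_\theta$ consists of the limits of $k_\ga P_\theta$ along sequences of distinct elements of $\Ga$. Since $\mu(g^{-1})=\opp\mu(g)$, the group $\Ga$ is also $\Theta$-Anosov for $\Theta=\theta\cup\opp(\theta)$. Two points of $\F_\Theta$ are \emph{antipodal} if they are of the form $gP_\Theta$ and $gw_0P_\Theta$ for some $g\in G$. We quote two standard results.

\begin{theorem}[\cite{KLP17,KLP18}; see also \cite{BPS,GGKW}]\label{thm:boundary}
A $\theta$-Anosov subgroup $\Ga$ is word hyperbolic, and its Gromov boundary is equivariantly homeomorphic to $\La_\Theta$. Distinct points of $\La_\Theta$ are antipodal, and the projection $\La_\Theta\to\La_\theta$ is an equivariant homeomorphism.
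\end{theorem}

\begin{theorem}[see \cite{Bow,KB}]\label{thm:hyp}
If the boundary of a word hyperbolic group has at least three points, then it is compact, metrizable and without isolated points, and the action on it satisfies {\rm(A1)--(A3)}.
\end{theorem}

For $\psi\in\fa_\theta^*\subset\fa_\Theta^*$, the homeomorphism $\La_\Theta\to\La_\theta$ carries $\psi\circ\beta^\Theta$ to $\psi\circ\beta^\theta$, so it identifies the Patterson--Sullivan measures on the two sets. As in \cite{DKO}, the function $d_\psi$ on $\La_\theta$ is by definition transported from $\La_\Theta$. We may therefore assume from now on that $\theta=\opp(\theta)$.

\subsection*{Gromov products}
The Gromov product of an antipodal pair $(\xi,\eta)=(gP_\theta,gw_0P_\theta)$ is
$$\Gr(\xi,\eta)=\tfrac12\big(\beta^\theta_\xi(e,g)+\opp\beta^\theta_\eta(e,g)\big),$$
which is independent of the choice of $g$ (see \cite[section 9]{KOW}). The right side is continuous in $g$, and the orbit map $g\mapsto(gP_\theta,gw_0P_\theta)$ is open, so $\Gr$ is continuous on the set of antipodal pairs. Replacing $g$ by $gw_0$ gives $\Gr(\eta,\xi)=\opp\Gr(\xi,\eta)$. Replacing $g$ by $\ga g$ and using \eqref{eq:bus} gives
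\begin{equation}\label{eq:gromov}
2\Gr(\ga\xi,\ga\eta)=2\Gr(\xi,\eta)-\beta^\theta_\xi(e,\ga^{-1})-\opp\beta^\theta_\eta(e,\ga^{-1}).
\end{equation}

\subsection*{Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:abstract}}
By Theorems \ref{thm:boundary} and \ref{thm:hyp}, the action on $\La=\La_\theta$ satisfies (A1)--(A3), and $d_\psi$ is positive and continuous off the diagonal. Set $\ga'(\xi)=e^{\psi(\beta^\theta_\xi(e,\ga^{-1}))}$. Because $\psi\circ\opp=\psi$, the function $d_\psi$ is symmetric and \eqref{eq:gromov} becomes \eqref{eq:d}. Equation \eqref{eq:PS} for $\ga^{-1}$ is \eqref{eq:nu}. Thus Theorem \ref{thm:abstract} applies to $d_\psi$ and $\nu_\psi$. \qed

\section{Inversions of conformal kernels}\label{sec:inv}

In sections \ref{sec:inv}--\ref{sec:haus} we work under the hypotheses of Theorem \ref{thm:abstract}, with $d_a$ and $\nu_a$ as in \eqref{eq:inv}. The support of $\nu$ is closed, non-empty and invariant, so it is all of $\La$ by (A3). Hence $\nu_a$ is positive on non-empty open subsets of $\La_a$. It is finite on compact subsets of $\La_a$.

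\begin{lemma}[Similarity]\label{lem:sim}
For $\ga\in\Ga$, $a\in\La$, $x,y\in\La_a$ and a Borel set $E\subset\La_a$,
$$d_{\ga a}(\ga x,\ga y)=\frac{d_a(x,y)}{\ga'(a)}\qquad\text{and}\qquad\nu_{\ga a}(\ga E)=\frac{\nu_a(E)}{\ga'(a)}.$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:d} to the three factors of $d_{\ga a}(\ga x,\ga y)$. The terms $\ga'(x)$ and $\ga'(y)$ cancel, which gives the first identity. By \eqref{eq:nu} and \eqref{eq:d},
\[
\nu_{\ga a}(\ga E)=\int_E\frac{\ga'(z)\,d\nu(z)}{d(\ga a,\ga z)^2}=\int_E\frac{d\nu(z)}{\ga'(a)\,d(a,z)^2}.\qedhere
\]
\end{proof}

The existence of a conformal measure forces nearby points to be $d$-close. The next lemma is the only place where (A1) is used.

\begin{lemma}[Continuity]\label{lem:cont}
The kernel $d$ is continuous on $\La\times\La$.
\end{lemma}

\begin{proof}
Let $x_n\ne y_n$ be two sequences with a common limit $b$. It suffices to show that $d(x_n,y_n)\to0$ along a subsequence. Fix $a\ne b$. By (A2), after passing to a subsequence,
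$$(a,x_n,y_n)=\ga_n(a_n,p_n,q_n)\quad\text{with}\quad(a_n,p_n,q_n)\to(a_\infty,p,q)\in T.$$
No element occurs infinitely often among the $\ga_n$, since it would send both $p$ and $q$ to $b$. By (A1) we may assume that $\ga_n\to u$ uniformly on compact subsets of $\La-\{v\}$. One of $p,q$ differs from $v$, so $u=b$. As $\ga_na_n=a\ne b$, we must have $v=a_\infty$.

Choose disjoint compact neighborhoods $K_1,K_2$ of $p,q$ that do not contain $a_\infty$. For large $n$ they do not contain $a_n$ either, and Lemma \ref{lem:sim} gives, for $j=1,2$,
$$\frac{d_a(x_n,y_n)}{\nu_a(\ga_nK_j)}=\frac{d_{a_n}(p_n,q_n)}{\nu_{a_n}(K_j)}\longrightarrow\frac{d_{a_\infty}(p,q)}{\nu_{a_\infty}(K_j)}<\infty.$$
Let $C$ be larger than both limits, and let $U\subset\La_a$ be a compact neighborhood of $b$. For large $n$, the sets $\ga_nK_1$ and $\ga_nK_2$ are disjoint subsets of $U$, so one of them lies in $U-\{b\}$. Consequently
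$$\limsup_{n\to\infty}d_a(x_n,y_n)\le C\,\nu_a(U-\{b\}).$$
The right side tends to $0$ as $U$ shrinks to $b$. Hence $d(x_n,y_n)=d_a(x_n,y_n)\,d(a,x_n)\,d(a,y_n)\to0$.
\end{proof}

Multiplying $d$ by a constant affects neither the hypotheses nor the conclusions of Theorem \ref{thm:abstract}. We normalize it so that $\max d=1$. Then
\begin{equation}\label{eq:mono}
d\le d_a\quad\text{and}\quad\nu\le\nu_a\qquad\text{on }\La_a.
\end{equation}
The balls $B(x,r)=\{z:d(x,z)<r\}$ are open by Lemma \ref{lem:cont}. For fixed $\e>0$, the function $x\mapsto\nu(B(x,\e))$ is thus positive, and it is lower semicontinuous by Fatou's lemma. Since $\La$ is compact,
\begin{equation}\label{eq:inf}
\inf_{x\in\La}\nu(B(x,\e))>0\qquad\text{for every }\e>0.
\end{equation}

\section{Ahlfors regularity of conformal measures}\label{sec:ahl}

Denote by $B_a(x,r)$ and $\overline B_a(x,r)$ the sets of $z\in\La_a$ with $d_a(x,z)<r$ and $d_a(x,z)\le r$ respectively, and by $\diam_a$ the diameter for $d_a$.

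\begin{proposition}\label{prop:inv}
There is $C\ge1$ such that for all $a\ne x$ in $\La$ and all $r>0$,
$$C^{-1}r\le\nu_a(B_a(x,r))\le Cr\qquad\text{and}\qquad\diam_aB_a(x,r)\le Cr.$$
\end{proposition}

\begin{proof}
We first find $C$ such that, for $(a,x,y)\in\La^{(3)}$ and $r=d_a(x,y)$,
\begin{equation}\label{eq:three}
\frac{\nu_a(B_a(x,r))}{r}\ge\frac1C,\qquad\frac{\nu_a(\overline B_a(x,r))}{r}\le C,\qquad\frac{\diam_a\overline B_a(x,r)}{r}\le C.
\end{equation}
By Lemma \ref{lem:sim}, these three ratios are $\Ga$-invariant functions of $(a,x,y)$. So we may assume that $(a,x,y)\in T$, and then $r$ lies between two positive constants. Consider the continuous function
$$F(a,x,y,z)=d(x,z)\,d(a,y)-d(x,y)\,d(a,z)$$
on $T\times\La$. For $z\ne a$ it has the same sign as $d_a(x,z)-r$. It is negative when $z=x$ and positive when $z=a$. Hence $d(x,z)$ has no zero on the compact set $\{F\ge0\}$, and $d(a,z)$ has no zero on the compact set $\{F\le0\}$. Let $\e>0$ be a lower bound for both functions on these sets. Then, for every $(a,x,y)\in T$,
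$$B(x,\e)\subset B_a(x,r)\subset\overline B_a(x,r)\subset\La-B(a,\e).$$
The first inclusion gives the first bound in \eqref{eq:three}, by \eqref{eq:mono} and \eqref{eq:inf}. The last inclusion gives the other two, because $\nu_a\le\e^{-2}\nu$ and $d_a\le\e^{-2}$ on $\La-B(a,\e)$.

Now let $r>0$ be arbitrary. The function $d_a(x,\cdot)$ extends continuously to a map $\La\to[0,\infty]$ sending $a$ to $\infty$, so its image is compact. Neither $x$ nor $a$ is isolated, so this image contains arbitrarily small positive numbers and arbitrarily large finite ones. It therefore has a largest element $r_-\le r$ and a smallest element $r_+\ge r$, both in $(0,\infty)$. We have
$$B_a(x,r_+)=B_a(x,r)\subset\overline B_a(x,r_-).$$
Apply the first bound in \eqref{eq:three} to $r_+$ and the other two to $r_-$.
\end{proof}

Undoing the inversion proves the first assertion of Theorem \ref{thm:abstract}.

\begin{theorem}\label{thm:ahl}
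There is $C\ge1$ such that for all $x\in\La$ and all $r>0$,
$$C^{-1}\min(r,1)\le\nu(B(x,r))\le Cr\qquad\text{and}\qquad\diam B(x,r)\le Cr.$$
\end{theorem}

\begin{proof}
Fix two distinct points $a_1,a_2\in\La$. The continuous function
$$(x,z_1,z_2)\mapsto\max\{d(a_1,z_1),\,d(z_1,x),\,d(x,z_2),\,d(z_2,a_2)\}$$
has no zero on $\La\times\La\times\La$. Let $\kappa>0$ be its minimum. Then for each $x$ there is $a\in\{a_1,a_2\}$ with $d(a,\cdot)\ge\kappa$ on $B(x,\kappa)$. On this ball,
$$d\le d_a\le\kappa^{-2}d\qquad\text{and}\qquad\nu\le\nu_a\le\kappa^{-2}\nu.$$
For $r\le\kappa$, these inequalities and \eqref{eq:mono} give
$$B_a(x,r)\subset B(x,r)\subset B_a(x,\kappa^{-2}r),$$
and all three estimates follow from Proposition \ref{prop:inv}. For $r>\kappa$, use $B(x,\kappa)\subset B(x,r)\subset\La$ and enlarge $C$.
\end{proof}

\section{Hausdorff measures}\label{sec:haus}

Let $\Hm$ be the outer measure defined by \eqref{eq:H} for the kernel $d$. If $E_1,E_2\subset\La$ have disjoint closures, then $d$ has a positive lower bound on $E_1\times E_2$, and so $\Hm(E_1\cup E_2)=\Hm(E_1)+\Hm(E_2)$. Carath\'eodory's criterion, applied with any metric that induces the topology of $\La$, shows that $\Hm$ is a measure on the Borel sets.

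\begin{lemma}[Comparability]\label{lem:comp}
For every conformal measure $\nu$ there is $C'\ge1$ such that $\nu/C'\le\Hm\le C'\nu$ on Borel sets.
\end{lemma}

\begin{proof}
Let $C$ be given by Theorem \ref{thm:ahl}. A set $U$ containing a point $x$ lies in $B(x,r)$ for every $r>\diam U$, so its outer $\nu$-measure is at most $C\diam U$. Summing over covers gives $\nu\le C\Hm$.

Conversely, let $E$ be compact, let $0<r\le1$, and put $E_r=\bigcup_{x\in E}B(x,r)$. A family of pairwise disjoint balls of radius $r$ centered in $E$ has at most $C\nu(E_r)/r$ members. Take a maximal such family $B(x_1,r),\dots,B(x_k,r)$. For $x\in E$, the ball $B(x,r)$ shares a point $z$ with some $B(x_i,r)$. Both $x$ and $x_i$ then lie in $B(z,r)$, so $d(x,x_i)\le Cr$. Thus the balls $B(x_i,2Cr)$ cover $E$. Their diameters are at most $2C^2r$ and add up to at most $2C^3\nu(E_r)$. As $r\to0$, the sets $E_r$ decrease to $E$, whence $\Hm(E)\le2C^3\nu(E)$. In particular $\Hm$ is a finite Borel measure on a compact metrizable space. It is therefore inner regular, and the inequality extends to all Borel sets.
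\end{proof}

\begin{lemma}[Conformality]\label{lem:conf}
The measure $\Hm$ satisfies \eqref{eq:nu}.
\end{lemma}

\begin{proof}
Suppose that $0<s\le\ga'\le t$ on a Borel set $E$. By \eqref{eq:d}, we have $s\diam U\le\diam\ga U\le t\diam U$ for all $U\subset E$. So $\Hm(\ga E)$ lies between $s\Hm(E)$ and $t\Hm(E)$, as does $\int_E\ga'\,d\Hm$. An arbitrary Borel set $E$ splits into finitely many such pieces with $t-s\le\e$. Hence $\Hm(\ga E)$ and $\int_E\ga'\,d\Hm$ differ by at most $\e\Hm(E)$, for every $\e>0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:abstract}}
Ahlfors regularity is contained in Theorem \ref{thm:ahl}. By Lemma \ref{lem:comp}, $\Hm=f\nu$ for a Borel function $f$ lying between two positive constants. Since $\nu$ and $\Hm$ both satisfy \eqref{eq:nu},
$$\int_E(f\circ\ga)\,\ga'\,d\nu=\Hm(\ga E)=\int_Ef\,\ga'\,d\nu$$
for all Borel $E$, so $f\circ\ga=f$ almost everywhere for each $\ga\in\Ga$. If $\nu\{f>t\}>0$, the restriction of $\nu$ to $\{f>t\}$ is therefore again a conformal measure. Lemma \ref{lem:comp}, applied to this restriction, shows that $\{f\le t\}$ is $\Hm$-null, and hence $\nu$-null. Each set $\{f>t\}$ is thus null or conull, and $f$ is almost everywhere constant. \qed

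\medskip
This also completes the proof of Theorem \ref{thm:main}.

\section{Non-symmetric linear forms}\label{sec:nonsym}

We return to a non-elementary $\theta$-Anosov subgroup $\Ga<G$, with $\theta=\opp(\theta)$ as before. For $\psi\in\fa_\theta^*$, put $\bar\psi=(\psi+\psi\circ\opp)/2$. Cocompactness on triples also gives a quick proof of the following comparison from \cite[section 5]{DKO}.

\begin{proposition}\label{prop:bilip}
The function $q=\log(d_\psi/d_{\bar\psi})$ is bounded on pairs of distinct points of $\La_\theta$.
\end{proposition}

\begin{proof}
The form $\varphi=\psi-\bar\psi$ satisfies $\varphi\circ\opp=-\varphi$, and $q=-\varphi\circ\Gr$. By \eqref{eq:gromov},
$$2q(\ga\xi,\ga\eta)=2q(\xi,\eta)+\varphi(\beta^\theta_\xi(e,\ga^{-1}))-\varphi(\beta^\theta_\eta(e,\ga^{-1})).$$
So the continuous function $q(\xi,\eta)+q(\eta,\zeta)+q(\zeta,\xi)$ on $\La_\theta^{(3)}$ is $\Ga$-invariant, and it is bounded by (A2). Fix three points $\zeta_j$ with pairwise disjoint open neighborhoods $U_j$. Given $\xi\ne\eta$, some $U_j$ contains neither point. The terms $q(\eta,\zeta_j)$ and $q(\zeta_j,\xi)$ are uniformly bounded because $\La_\theta-U_j$ is compact. Hence so is $q(\xi,\eta)$.
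\end{proof}

This yields the dimension formula of \cite[Theorem 1.4]{DKO}. Let $\mathcal L$ be the asymptotic cone of $\mu(\Ga)$.

\begin{corollary}
Let $\psi\in\fa_\theta^*$ be positive on $\mathcal L-\{0\}$, and let $\delta$ be the critical exponent of the series $\sum_{\ga\in\Ga}e^{-s\bar\psi(\mu(\ga))}$. Then $(\La_\theta,d_\psi)$ carries a measure giving balls of radius $r<\diam\La_\theta$ mass comparable to $r^\delta$, and its Hausdorff dimension is $\delta$.
\end{corollary}

\begin{proof}
The cone $\mathcal L$ is $\opp$-invariant, so $\bar\psi$ is positive on $\mathcal L-\{0\}$. For such a form, $0<\delta<\infty$ and $\delta\bar\psi\in\TG$ \cite[Lemmas 4.3 and 4.5]{KOW}. Apply Theorem \ref{thm:main} to $\delta\bar\psi$, and note that $d_{\delta\bar\psi}=(d_{\bar\psi})^\delta$ is comparable to $(d_\psi)^\delta$ by Proposition \ref{prop:bilip}.
\end{proof}

\begin{thebibliography}{99}

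\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. 61 (2002), 81--106.

\bibitem{BS} K. Boucher and J. \v{S}pakula, \emph{Sobolev spaces and uniform boundary representations}, arXiv:2306.09999.

\bibitem{Bow} B. H. Bowditch, \emph{Convergence groups and configuration spaces}, in Geometric group theory down under, de Gruyter, 1999, 23--54.

\bibitem{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem{Cor} K. Corlette, \emph{Hausdorff dimensions of limit sets I}, Invent. Math. 102 (1990), 521--541.

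\bibitem{DK} S. Dey and M. Kapovich, \emph{Patterson--Sullivan theory for Anosov subgroups}, Trans. Amer. Math. Soc. 375 (2022), 8687--8737.

\bibitem{DKO} S. Dey, D. M. Kim and H. Oh, \emph{Ahlfors regularity of Patterson--Sullivan measures of Anosov groups and applications}, arXiv:2401.12398.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem{KB} I. Kapovich and N. Benakli, \emph{Boundaries of hyperbolic groups}, Contemp. Math. 296 (2002), 39--93.

\bibitem{KLP17} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017), 808--898.

\bibitem{KLP18} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem{KO} D. M. Kim and H. Oh, \emph{Global shadow estimates and Hausdorff measure criteria in higher rank}, arXiv:2606.19779.

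\bibitem{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, Math. Ann. (2025).

\bibitem{Kin} K. Kinneberg, \emph{Rigidity for quasi-M\"obius actions on fractal metric spaces}, J. Differential Geom. 100 (2015), 349--388.

\bibitem{LS} X. Li and N. Shanmugalingam, \emph{Preservation of bounded geometry under sphericalization and flattening}, Indiana Univ. Math. J. 64 (2015), 1303--1341.

\bibitem{Min} I. Mineyev, \emph{Metric conformal structures and hyperbolic dimension}, Conform. Geom. Dyn. 11 (2007), 137--163.

\bibitem{Nic} B. Nica, \emph{Proper isometric actions of hyperbolic groups on $L^p$-spaces}, Compos. Math. 149 (2013), 773--792.

\bibitem{Pat} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{Qui} J.-F. Quint, \emph{Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

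\bibitem{Sam} A. Sambarino, \emph{A report on an ergodic dichotomy}, Ergodic Theory Dynam. Systems 44 (2024), 236--289.

\bibitem{Sul} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 171--202.

\end{thebibliography}

\end{document}
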